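\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\BB}{\mathbf B}
\newcommand{\dlog}{d\!\log}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
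\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mld}{mld}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\head}[1]{\medskip\noindent{\textbf{\sffamily #1}}}
\newcommand{\step}[1]{\medskip\emph{Step~#1}.}

\title{Stein degree over fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Stein degree of horizontal divisors on log Calabi-Yau fibrations of any relative dimension in sufficiently large characteristic, when the generic fibre is geometrically reduced and the rest of the boundary has coefficients in a DCC set. Neither resolution of singularities nor the minimal model program is assumed in positive characteristic. We also show that the unrestricted statement fails in every positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

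\section{\bf Introduction}

\head{Stein degree in large characteristic.}
In this paper a \emph{log Calabi-Yau fibration} $(X,B)\to Z$ over a field $k$ is a projective contraction of normal integral $k$-schemes of finite type, with a $\QQ$-boundary $B$, such that $(X,B)$ is log canonical (lc) and $K_X+B\sim_\QQ 0/Z$. Let $S$ be a prime divisor over $X$ that dominates $Z$. Its \emph{Stein degree} $\sdeg(S^{\nor}/Z)$ is the degree over $K(Z)$ of the algebraic closure of $K(Z)$ in $K(S)$.

Birkar introduced this invariant to construct moduli spaces of stable minimal models. In characteristic zero he bounded it for lc centres and conjectured a bound for components of $B$ with coefficient at least $t$. He then asked what happens in positive characteristic \cite[Theorem~1.15, Conjectures~1.16 and~1.17]{Bir22}. Birkar and Qu proved the conjectures in characteristic zero \cite{BQ25,BQ26}; see also \cite{OAI26} and, for vertical divisors, \cite{JQ26}. In positive characteristic, Jiang proved the bound for threefolds fibred over curves when $p$ is large \cite{Jia26}. We know of no published result in higher dimension. Our main theorem holds in all dimensions and over all fields of large characteristic, perfect or not.

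\begin{theorem}\label{main}
Let $d\in\NN$, let $t\in(0,1]$, and let $\Phi\subset[0,1]\cap\QQ$ be a DCC set. There are $N,p_0\in\NN$ depending only on $d,t,\Phi$ with the following property.

Let $(X,B)\to Z$ be a log Calabi-Yau fibration of relative dimension $d$ over a field of characteristic $p>p_0$. Let $S$ be a prime divisor over $X$ that dominates $Z$. Assume that
\begin{itemize}
\item[\emph{(1)}] the generic fibre of $X\to Z$ is geometrically reduced,
\item[\emph{(2)}] the log discrepancy $a(S,X,B)$ is at most $1-t$, and
\item[\emph{(3)}] every horizontal component of $B$ other than $S$ has coefficient in $\Phi$.
\end{itemize}
Then $\sdeg(S^{\nor}/Z)\le N$.
\end{theorem}

Condition (1) is automatic if the ground field is perfect and $\dim Z\le1$. The case $t=1$ bounds the Stein degree of all horizontal lc centres.

Condition (3) is the usual hypothesis in moduli theory. It is not needed in \cite{BQ26} or \cite{Jia26}, and we have not been able to remove it. We do not treat generalised pairs or vertical divisors, and our constants are not effective.

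\head{Residue degree of singular points.}
As in \cite{BQ26}, the theorem has an arithmetic consequence.

\begin{theorem}\label{residue}
Let $d\in\NN$, let $t\in[0,1)$, and let $\Phi\subset[0,1]\cap\QQ$ be a DCC set. There are $R,p_0\in\NN$ depending only on $d,t,\Phi$ with the following property.

Let $(X,B)$ be a geometrically integral projective lc pair of dimension $d$ over a field $k$ of characteristic $p>p_0$, with coefficients in $\Phi$ and $K_X+B\sim_\QQ0$. Then every closed point $x$ with $\mld_x(X,B)\le t$ satisfies $[k(x):k]\le R$.
\end{theorem}

\head{Unboundedness in every characteristic.}
Without some restriction, the answer to Birkar's question is negative. This is already so for log smooth pairs with reduced boundary.

\begin{theorem}\label{counter}
Let $p$ be a prime and let $d=\max\{2,p-1\}$. For every $N\in\NN$ there is a log Calabi-Yau fibration $(X,S)\to Z$ over $\overline{\FF}_p$ of relative dimension $d$ such that $X$ is smooth, $S$ is a smooth prime divisor that is ample over $Z$, and $\sdeg(S/Z)>N$.
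\end{theorem}

Thus the statements of \cite[Theorem~1.1]{BQ26} and \cite[Conjecture~1.17]{Bir22} are false in every positive characteristic. In characteristics $2$ and $3$ they fail for regular del Pezzo surfaces.

\head{Outline of the proof.}
The proofs in \cite{BQ25,BQ26} use resolution, the minimal model program, complements and boundedness of Fano varieties. In positive characteristic these tools are not available above dimension three. We first construct a fibration with bounded fibres without them, and then do birational geometry only on a characteristic zero limit of those fibres.

Adding $K_X$ repeatedly to an ample divisor produces a polarisation with bounded Seshadri constant at the generic point. In \S\ref{s-fib} we use the trace of Frobenius to turn it into a rational fibration. The fibres have bounded degree, and the base has very large Seshadri constant. Along a sequence with $p\to\infty$, the generic fibres have a limit in characteristic zero.

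The fibration need not be compatible with the Calabi-Yau structure a priori, and proving that it is compatible is the main step. The large Seshadri constant of the base lets us extend pluricanonical forms from the fibre, and this forces the limit fibre to be log Calabi-Yau. The b-semiampleness theorem \cite{BFMT25} then gives a log Calabi-Yau structure on the base, and we conclude by induction.

Several ideas come from earlier work. Dividing the problem between fibre and base, and counting toroidal divisors on bounded fibres, is the strategy of \cite{BQ25,BQ26}. That small Seshadri constants force fibrations is due, in characteristic zero, to Hwang and Keum \cite{HK03}, following \cite{EKL95}. Our use of the trace follows \cite{Kee08,MS14,Sch14}. Steps~2 and~4 in the proof of Theorem~\ref{triples} adapt ideas of \cite{HMX13}. Toroidalisation was used for transfer to large characteristic by Denef \cite{Den16}. Theorem~\ref{counter} was suggested by Schr\"oer's genus one curves \cite{Schr22}; see \cite{Tan26} for another unboundedness result for regular del Pezzo surfaces.

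\section{\bf Preliminaries}

\subsection{Varieties and divisors}\label{conv}
Until the end of the proof of Theorem~\ref{triples}, $k$ is an infinite field, finitely generated over $\FF_p$. A \emph{variety} is a geometrically integral quasi-projective scheme over a field.

Let $U$ be a normal $k$-variety with function field $K$. We view $H^0(U,D)$ as a subspace of $K$, and write $(g)_\infty$ for the polar divisor of $g\in K$. We write $D\preceq D'$ if $D'-D$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Prime divisors are identified with their normalised valuations.

A \emph{linear system} is a finite set $G\subset K$ containing $1$. For a valuation $e$ we put
\[ e(G)=-\min_{g\in G}e(g),\qquad G_U=\sum_{e\subset U}e(G)\,e . \]
If $G$ defines a morphism on a normal projective model $W$, then $G_W$ is a free Cartier divisor, which we also denote by $G$.

Let $k\subset L\subset K$ be a subfield. We write $Y(U)$ for a normal variety with function field $L$ whose prime divisors are, up to multiples, exactly the nontrivial restrictions to $L$ of the prime divisors of $U$. It exists because, by generic flatness, any normal model of $L$ has this property up to finitely many divisors.

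\subsection{The generic point}
Let $\kappa$ be a copy of $K$. Then $U_\kappa$ is normal and has a tautological smooth rational point $x$, which lies on no proper closed subset defined over $k$. For $Q$ ample on a projective model, the \emph{Seshadri constant} $\epsilon(Q)$ is the infimum of $Q\cdot C/\mult_xC$ over geometric curves $C$ through $x$. If $\epsilon'<\epsilon(Q)$, then $mQ$ separates $\lfloor\epsilon'm\rfloor$-jets at $x$ for $m\gg0$ \cite[\S2]{MS14}.

\subsection{Forms and log discrepancies}
Let $K$ be finitely generated over its prime field $\FF$, of any characteristic. A \emph{valuation} of $K$ is either the trivial valuation or a positive rational multiple of a prime divisor on a normal model over $\FF$. Valuations restrict to valuations on subfields.

A \emph{$\QQ$-form} $\omega$ is a formal $m$-th root of a nonzero element of $(\det\Omega_{K/\FF})^{\otimes m}$, and $\QQ$-functions are defined similarly. For a prime divisor $e$ we put
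\[ A_\omega(e)=1+\ord_e\omega , \]
and we extend $A_\omega$ homogeneously to all valuations. We have $A_{g\omega}(e)=A_\omega(e)+e(g)$. If $B=-\Div\omega$ on a normal projective $k$-variety $X$, then $A_\omega(e)=a(e,X,B)$ for every divisor $e$ over $X$.

The function $A_\omega$ is unchanged by finite extensions of $K$ in characteristic zero. The same holds for extensions of degree less than $p$ in characteristic $p$, since these are tame. If $K/L$ is separable, the product of a relative form $\rho$ and a form $\theta$ on $L$ is a form $\rho\theta$ on $K$.

For a valuation $e$ trivial on $k$, let $\sdeg(e)$ be the degree over $k$ of the algebraic closure of $k$ in the residue field of $e$.

\begin{lemma}\label{gauss}
Let $\xi=(\xi_1,\dots,\xi_r)$ be a separating transcendence basis of $K/L$, and put $\dlog\xi=\bigwedge_jd\xi_j/\xi_j$. For a prime divisor $e$ of $K$ and a $\QQ$-form $\theta$ on $L$, the number
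\[ \ell(e,\xi)=A_{(\dlog\xi)\theta}(e)-A_\theta(e|_L) \]
is a nonnegative integer that does not depend on $\theta$.

Suppose that $k\subset L$, that $e$ is trivial on $k$, that $\ell(e,\xi)=0$, and that $n=[K:L(\xi)]<p$. Then $\sdeg(e)\le n\sdeg(e|_L)$.
\end{lemma}

\begin{proof}
Independence of $\theta$ is clear. Let $y$ consist of a uniformiser of $e|_L$, if this valuation is nontrivial, and of lifts of a separating transcendence basis of its residue field over $\FF$. For $\theta=\dlog y$ we have $A_\theta(e|_L)=0$. A wedge of logarithmic differentials has at most a simple pole, so the first assertion follows.

Suppose that $\ell(e,\xi)=0$. Apply the first assertion to the finite extension $K/\FF(\xi,y)$. It shows that $e$ restricts to an lc place of the toric boundary of projective space, so $e$ is monomial in $\xi,y$. Hence the initial forms of $\xi,y$ are algebraically independent. The graded ring of $e|_L$ is algebraic over the initial forms of $y$, so
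\[ e\Big(\sum a_\alpha\xi^\alpha\Big)=\min_\alpha e(a_\alpha\xi^\alpha)\qquad(a_\alpha\in L). \]
Thus the residue field of $L(\xi)$ is purely transcendental over that of $L$, and the residue field of $K$ has degree at most $n$ over it. A residue of $K$ that is algebraic over $k$ therefore has degree at most $n$ over the residue field of $L$, and so over the algebraic closure of $k$ in that field. As $n<p$, the primitive element theorem gives the bound.
\end{proof}

\subsection{The trace of Frobenius}
Let $q$ be a power of $p$ and let $\Fr$ be the absolute $q$-th power map. The iterated Cartier operator $\Tr$ on forms satisfies $\Tr(g^q\eta)=g\Tr(\eta)$. On a normal variety $U$ it maps $H^0(K_U+qD)$ to $H^0(K_U+D)$. For a reduced divisor $\Sigma$ it defines a map $\Fr_*\omega_U(\Sigma)\to\omega_U(\Sigma)$, which is surjective where $U$ and $\Sigma$ are regular. The next three lemmas apply over $\kappa$ as well as over $k$.

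\begin{lemma}\label{gg}
Let $W$ be a normal projective variety of dimension $d$ with a reduced divisor $\Sigma$. Let $\pi\colon W\to\PP^d$ be a morphism and $G$ the pullback of a hyperplane. Let $y$ be any point of the scheme $\PP^d$. Let $Z\subset\pi^{-1}(y)$ be a finite subscheme at whose points $\pi$ is quasi-finite and $W$ and $\Sigma$ are regular. Then the global sections of $\OO_W(K_W+\Sigma+(d+1)G)$ span its restriction to $Z$ over $k(y)$.
\end{lemma}

\begin{proof}
Put $\mathcal G=\pi_*\omega_W(\Sigma)$. By Serre vanishing, $\Fr_*\mathcal G\otimes\OO(d+1)$ is $0$-regular for $q\gg0$, so it is globally generated. The first map in the Stein factorisation of $\pi$ is an isomorphism near $Z$. Hence $\Fr_*\mathcal G\to\mathcal G\to\omega_W(\Sigma)|_Z$ is surjective at $y$.
\end{proof}

\begin{lemma}\label{expand}
Let $M\ge0$ be a divisor on a normal variety $U$. Let $z_1,\dots,z_d\in H^0(U,M)$ be a separating transcendence basis of $K/k$, and let $b$ be one of $k/\FF_p$. Put $\eta=dz\wedge db$ and $K_U=\Div\eta$, so that $K_U+(d+1)M\ge0$. Then every $s\in H^0(U,qM)$ can be written as
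\[ s=\sum_u u\,g_u^q,\qquad g_u\in H^0(U,K_U+(d+2)M), \]
where $u$ runs over the monomials in $z,b$ with exponents less than $q$.

Let $x$ be a smooth rational point outside the supports of $M$ and $K_U$, and let $a\in\NN$. If $\ord_xs\ge(a+d)q$, then $\ord_xg_u\ge a$ for all $u$.
\end{lemma}

\begin{proof}
The monomials $u$ form a basis of $K$ over $K^q$. Let $u^*$ be the monomial for which all exponents of $uu^*$ equal $q-1$. Then $g_u\eta=\Tr(su^*\eta)$, and the poles of $su^*\eta$ are bounded by $q(d+2)M$. The last assertion follows from $\mathfrak m_x^{(a+d)q}\subset(\mathfrak m_x^a)^{[q]}$.
\end{proof}

\begin{lemma}\label{wide}
Let $H$ be an ample Cartier divisor on a normal projective variety $Y_0$ of dimension $n>0$, and let $\delta>2n/\epsilon(H)$ be rational. Then $0\preceq K_Y+\delta H_Y$ on every normal variety $Y$ birational to $Y_0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is regular and maps to $Y_0$. Let $L$ be the function field. Take $q\gg0$ and $m=\lfloor\delta(q-1)/2\rfloor$. Then $mH$ separates $nq$-jets at the generic point, so $H^0(mH)\otimes_kL\to L\otimes_{kL^q}L$ is surjective. Hence $H^0(mH)$ spans $L$ over $L^q$. So $\Fr_*\OO_Y(mH)$ is generically generated by global sections, and its determinant is effective.

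Let $\rho=[L:L^q]$. We have $c_1(\Fr_*\OO_Y(D))\sim_\QQ c_1(\Fr_*\OO_Y)+\frac\rho qD$ and $(\Fr_*\OO_Y)^\vee=\Fr_*\OO_Y((1-q)K_Y)$. Therefore the determinant has class $\frac\rho q\big(mH+\frac{q-1}2K_Y\big)$.
\end{proof}

\section{\bf Fibrations with bounded fibres}\label{s-fib}

\begin{proposition}\label{polar}
Let $U$ be a normal variety of dimension $d$ such that $h^0(U,D)<\infty$ for every divisor $D$. Suppose that $-K_U\sim_\QQ B$, with $B$ effective and nonzero. Put $c=(d+1)(2d+2)$. Then there are a divisor $M\ge0$ on $U$, a normal projective model $W$ of $U$, and a linear system $Q=\{1,z_1,\dots,z_{d+1}\}$ such that
\begin{itemize}
\item[\emph{(1)}] $Q$ defines a finite morphism $\varphi\colon W\to\PP^{d+1}$, birational onto its image, and $z_1,\dots,z_d$ define a finite separable morphism to $\PP^d$,
\item[\emph{(2)}] $H^0(U,mM)\subset H^0(W,mQ)$ for all $m\in\NN$, $Q_U\preceq cM$, and $B\preceq cM$,
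\item[\emph{(3)}] $K_W\preceq cQ$ and $\epsilon(Q)\le c$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step~1}.
Call a divisor \emph{separating} if the ratios of its sections contain a separating transcendence basis of $K/k$. Equivalently, it separates $1$-jets at $x$. Start with a very ample divisor $M_0$, and choose $n$ with $nK_U\sim-nB$. The finite-dimensional spaces $H^0(nM_0-jnB)$ decrease with $j$ and have zero intersection. So $M_0+jK_U$ has no sections for $j\gg0$. Hence there is a separating divisor $M$ such that $K_U+M$ is not separating.

We may take $M\ge0$ and use the notation of Lemma~\ref{expand}. In particular $B\preceq(d+1)M$.

\step2
Let $V=\{1,z_1,\dots,z_d\}$, and let $V'$ be a basis of $H^0(K_U+(d+2)M)$ containing $1$. Let $Q=V^dV'$ be the set of products. Since $K_U\preceq0$, we have $Q_U\preceq(2d+2)M$.

Let $s\in H^0(mM)$. Apply Lemma~\ref{expand} to $s^{\lfloor q/m\rfloor}$ and let $q\to\infty$. We get $e(s)\ge-m\,e(Q)$ for every valuation $e$ trivial on $k$. The same lemma shows that $Q$ generates $K$, because the integral closure of $k[z]$ in $K$ lies in $\bigcup_qH^0(qM)$.

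Let $W$ be the normalisation of the projective variety defined by $Q$. Replace $z_1,\dots,z_d$ by general elements of the span of $Q$, and add one more general element $z_{d+1}$. This gives (1) and (2). As a consequence of (2), for $g\in K$ we have
\begin{equation}\label{compare}
(g)_\infty\preceq mM\text{ on }U\quad\Longrightarrow\quad(g)_\infty\preceq mQ\text{ on }W .
\end{equation}
Indeed, the left side says that some power $g^n$ is a ratio of two sections of $nmM$.

\step3
Let $W'\to W$ be a normal projective model on which all divisors of $U$ appear. By Lemma~\ref{gg}, no divisor of $W$ is a fixed component of $|K_{W'}+(d+1)Q|$. Let $g$ be the ratio of two general sections. Then $(g)_\infty\sim K_W+(d+1)Q$ on $W$, while $(g)_\infty\preceq K_U+(d+1)Q_U\preceq cM$ on $U$. By \eqref{compare}, $K_W\preceq cQ$.

\step4
Suppose that $\epsilon(Q)>c$. Choose $n_0$ such that $n_0((2d+2)M-Q_U)$ has a nonzero section. For $q\gg0$, let $n$ be the largest multiple of $n_0$ with $(2d+2)n+d+1\le q$. Then $nQ$ separates $(d+1)q$-jets at $x$, and $K_U+qM-nQ_U$ has a nonzero section over $k$. So $K_U+qM$ separates $(d+1)q$-jets at $x$. Since $\mathfrak m_x^{(d+1)q}\subset(\mathfrak m_x^2)^{[q]}$, applying $\Tr$ on $U_\kappa$ shows that $K_U+M$ separates $1$-jets at $x$. This contradicts Step~1.
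\end{proof}

In the rest of this section we use only properties (1) and (3). Degrees of subvarieties are taken with respect to $Q$. Let $\Omega\supset\kappa$ be algebraically closed of infinite transcendence degree. As $Q$ is ample and free, B\'ezout's inequality gives the following.
\begin{itemize}
\item[$(*)$] Let $y\in W_\Omega$ be a smooth point and let $s\in H^0(W_\Omega,mQ)$ satisfy $\ord_ys\ge am$. Then $s$ vanishes on every subvariety through $y$ of degree less than $a$.
\end{itemize}
For $a\in\NN$, let $\BB(a)\subset W_\kappa$ be the common zero locus of all $s\in H^0(W_\kappa,mQ)$, $m\ge1$, with $\ord_xs\ge am$.

\begin{lemma}\label{bdd}
Every irreducible component of $\BB(a)$ through $x$ lies in an integral closed subscheme of $W_\kappa$ whose degree is bounded in terms of $a$ and $d$.
\end{lemma}

\begin{proof}
We may assume that the component has positive dimension. Choose $K_W$ with $K_W+(d+1)Q\ge0$. Put $D_0=2Q$ and $D_{j+1}=K_W+(d+1)D_j$. Then
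\[ Q\le D_0\le\dots\le D_d\preceq c'Q, \]
where $c'\in\NN$ depends only on $d$. Let $W^\circ\subset W$ be a smooth dense open set that avoids $D_d$ and some effective $\QQ$-divisor equivalent to $c'Q-D_d$.

Let $V_j=H^0(W_\kappa,D_j)$, and let $V_j^\circ\subset V_j$ consist of the functions of order at least $ac'$ at $x$. Let $Z_j\subset W_\kappa^\circ$ be the common zero locus of $V_j^\circ$. Then
\[ Z_0\supset Z_1\supset\dots\supset Z_d\supset\BB(a)\cap W^\circ_\kappa . \]
Choose a nested chain of components of the $Z_j$ containing the given component. Their dimensions lie between $1$ and $d$, so two consecutive ones coincide. We obtain an integral $Z$ that is a component of $Z_j$ and lies in $Z_{j+1}$.

Let $n=\dim Z$. General elements $s_1,\dots,s_{d-n}\in V_j^\circ$ cut out $Z$ set-theoretically near its generic point. Let $s_{d-n+1},\dots,s_d$ be general $\kappa$-linear combinations of $Q$. They cut $Z$ in a finite scheme $Z'$ of degree $\deg\overline Z$, and $(1:s_1:\dots:s_d)$ is quasi-finite along $Z'$. Apply Lemma~\ref{gg} on the normalised graph of this map. It shows that $V_{j+1}\to H^0(\OO_{Z'})$ is surjective. This map kills $V_{j+1}^\circ$, so
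\[ \deg\overline Z\le\dim V_{j+1}/V_{j+1}^\circ\le\binom{ac'+d}{d}.\qedhere \]
\end{proof}

\begin{lemma}\label{mult}
Given $b\in\NN$, there is $b'\in\NN$ depending only on $b,d$ with the following property. Let $\Lambda\subset W_\Omega$ be a subvariety through $x$ of degree less than $b$. Let $y\in\Lambda(\Omega)$ lie over the generic point of $W$. Then every subvariety through $y$ of degree less than $b$ lies in $\BB(b')_\Omega$.
\end{lemma}

\begin{proof}
Put $a=(c+d+2)b$ and $b'=(a+d)b+1$. Let $s\in H^0(W_\kappa,mQ)$ have order at least $b'm$ at $x$. Take $q\gg0$ and $n=\lfloor q/bm\rfloor$. Then $s^n\in H^0(qQ)$ and $\ord_xs^n\ge(a+d)q$.

By Lemma~\ref{expand}, $s^n=\sum u\,g_u^q$ with $g_u\in H^0(K_W+(d+2)Q)$ and $\ord_xg_u\ge a$. The relation $K_W+(d+2)Q\preceq(c+d+2)Q$ holds over $k$, so $(*)$ shows that every $g_u$ vanishes at $y$. Hence $\ord_ys^n\ge q$, and $\ord_ys\ge bm$. Now apply $(*)$ at $y$.
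\end{proof}

\subsection{Sequences}
From now on all data depend on an index $i\in\NN$, the dimension $d$ is fixed, and the characteristics $p_i$ tend to infinity. Fix a nonprincipal ultrafilter on $\NN$. A statement holds for \emph{almost all} $i$ if it holds on a set in the ultrafilter. A sequence of numbers is \emph{bounded} if some constant bounds it for almost all $i$, and limits are taken along the ultrafilter. We often omit the index $i$.

\begin{proposition}\label{fib}
For almost all $i$ there is a subfield $k\subset L\subset K$ such that
\begin{itemize}
\item[\emph{(1)}] $K/L$ is a regular extension of transcendence degree $r\ge1$, and the closure $\Lambda\subset W_L$ of the generic fibre has bounded degree,
\item[\emph{(2)}] if $L\ne k$, then $\epsilon(H)\to\infty$.
\end{itemize}
Here $H=\{1,h_1,\dots,h_n\}\subset L$ consists of the Chow coordinates of $\varphi(\Lambda)$. We view it as an ample divisor on the normalisation $Y_0$ in $L$ of the projective variety that it defines.
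\end{proposition}

\begin{proof}
\emph{Step~1}.
Call a sequence of subvarieties of $W_\Omega$ \emph{small} if its degree is bounded. Let $\Lambda$ be a small subvariety through $x$ of the largest possible dimension $r$. If $C\subset W_\kappa$ is integral and contains $x$, then all its geometric components contain $x$. So by Lemma~\ref{bdd}, for each fixed $a$, the components of $\BB(a)$ through $x$ have dimension at most $r$.

Since $\epsilon(Q)\le c$, the set $\BB(c+1)_\Omega$ contains a curve through $x$. Hence $r\ge1$. By $(*)$ and Lemma~\ref{bdd}, $\Lambda$ is a geometric component of an integral $C\subset W_\kappa$ of bounded degree. In particular it is defined over $\overline\kappa$.

\step2
We show that $\Lambda$ contains every small subvariety through $x$. Let $y\in\Lambda(\Omega)$ be generic over $\overline\kappa$, and let $\Lambda'$ be a small subvariety through $y$. By Lemma~\ref{mult}, $\Lambda'$ lies in a geometric component of some $\BB(b')$, with $b'$ fixed. This component is defined over $\overline\kappa$ and contains $y$, so it contains $\Lambda$. By Step~1 it equals $\Lambda$. Thus $\Lambda'\subset\Lambda$.

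Both $x$ and $y$ lie over the generic point of $W$. So there is a $k$-automorphism $\sigma$ of $\Omega$ with $\sigma(x)=y$. Taking $\Lambda'=\sigma\Lambda$ gives $\sigma\Lambda=\Lambda$. Applying $\sigma^{-1}$ then proves the claim.

\step3
By Step~2, $C$ is geometrically irreducible. Its geometric multiplicity is a bounded power of $p$, so it equals $1$. Hence $\Lambda=C_\Omega$.

Let $L\subset\kappa$ be the smallest field containing $k$ over which $\Lambda$ is defined. Then $\sigma L=L$, so $x=\sigma^{-1}(y)$ is a generic point of $\Lambda$ over $L$. Therefore $K=\kappa=L(x)$ is the function field of the geometrically integral $L$-variety $\Lambda$. This proves (1).

\step4
Let $f\colon W\dashrightarrow Y_0$ be the induced map, which is smooth at $x$. Suppose that $\epsilon(H)$ is bounded. Then there are a constant $a$ and curves $C'\subset(Y_0)_\Omega$ through $f(x)$ with $H\cdot C'<a\mult_{f(x)}C'$.

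Let $G\subset C'\times W_\Omega$ be the closure of the family of fibres over a neighbourhood of $f(x)$. By the definition of the Chow form, $Q^{r+1}\cdot G=H\cdot C'$. Cut $G$ by $r$ general hyperplanes through $\varphi(x)$. The result is a $1$-cycle of degree $H\cdot C'$ that is \'etale over $C'$ at $x$. So one of its components $C''$ through $x$ satisfies $Q\cdot C''<a\mult_xC''$ and does not lie in $\Lambda$. But $C''\subset\BB(a)_\Omega$, so $C''\subset\Lambda$ by Lemma~\ref{bdd} and Step~2. This contradiction proves (2).
\end{proof}

\subsection{The limit field}
For $g\in K$, let $\deg g$ be the infimum of all $m$ with $(g)_\infty\preceq mQ$ on $W$. It is subadditive under sums and products, and $\deg g^{-1}=\deg g$. Let $L^*\subset K^*$ be the ultraproducts of the $L_i$ and the $K_i$. The sequences of bounded degree form a subfield $\KK\subset K^*$ of characteristic zero. Put $\LL=\KK\cap L^*$.

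\begin{proposition}\label{limit}
The field $\LL$ is algebraically closed in $L^*$ and contains $H$. We have $\KK=\LL(z_1,\dots,z_{d+1})$, and $\KK$ is linearly disjoint from $L^*$ over $\LL$.
\end{proposition}

\begin{proof}
\emph{Step~1}.
The poles of a root of a monic polynomial are bounded by those of its coefficients. So $\LL$ is algebraically closed in $L^*$.

The field $L^*(z)$ is the function field of the variety over $L^*$ with Chow coordinates $H$. After a linear change, $z_1,\dots,z_r$ define a finite separable map $\Lambda^{\nor}\to\PP^r_L$ of degree $\deg\Lambda$. Consider the elements of $K^*$ whose polar divisors on $\Lambda^{\nor}$ have bounded degree. They form a field containing $\KK$ and $L^*(z)$. Their characteristic polynomials show that each has degree at most $\deg\Lambda$ over $L^*(z_1,\dots,z_r)$. By the primitive element theorem this field is $L^*(z)$. Hence $\KK\subset L^*(z)$.

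\step2
Let $\partial_1,\dots,\partial_r$ be the $L$-derivations dual to $dz_1,\dots,dz_r$. Their field of constants in $L^*(z)$ is $L^*$. Let $E\subset L^*(z)$ be a subfield that contains all the $z_j$ and is stable under the $\partial_j$. By the Wronskian criterion, $E$ is linearly disjoint from $L^*$ over $E\cap L^*$. It follows that $E=(E\cap L^*)(z)$ and that $H\subset E$. So it suffices to show that $\KK$ is stable under the $\partial_j$.

Applying this remark to the smallest such $E$, we also see that each $h_l$ is a fixed rational function over $\QQ$ of finitely many derivatives of the $z_j$.

\step3
By Lemma~\ref{wide} and Proposition~\ref{fib}(2), there are rational numbers $\delta_i\to0$ and $\QQ$-forms $\theta$ on $L$ with $\Div\theta+\delta_iH\ge0$ on $Y(W)$. If $L=k$, take any $\theta$ and $\delta_i=0$. Put
\[ J=\Div_W(dz_1\wedge\dots\wedge dz_r\cdot\theta)+2rQ+\delta_iH_W\ge0 . \]
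The function $\partial_jg$ is a ratio of two forms: the denominator is $dz_1\wedge\dots\wedge dz_r\cdot\theta$, and the numerator is obtained by replacing $dz_j$ with $dg$. So $e(\partial_jg)\ge-e(J)$ whenever $g$ is regular along a prime divisor $e\subset W$. Using $g^{-1}$ at the poles of $g$, we get
\[ (\partial_jg)_\infty\le2(g)_\infty+J . \]
Let $\zeta$ be the infimum of all $m$ with $J\preceq mQ$. By Step~2, $\sum_l\deg h_l\le C(1+\zeta)$ for a constant $C$. On the other hand, $K_W\preceq cQ$ gives $\zeta\le c+2r+\delta_i\sum_l\deg h_l$. Since $\delta_i\to0$, the number $\zeta$ is bounded. Hence the $\partial_j$ preserve $\KK$.
\end{proof}

\section{\bf Transfer from characteristic zero}

\subsection{Specialisation}\label{special}
Let $F$ be a smooth projective $\LL$-variety with function field $\KK$, and let $\Sigma$ be a reduced simple normal crossing divisor on it. Any finite amount of data on $F$ is defined over a finitely generated ring $R\subset\LL$. The inclusion $R\subset L^*$ is given by points of $\Spec R$ with values in the $L_i$, and almost all of them avoid any given proper closed subset.

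So for almost all $i$ we get a log smooth pair $(F_i,\Sigma_i)$ over $L_i$, with the same intersection numbers. By Proposition~\ref{limit}, its function field is $K_i$. A given irreducible subvariety of $F$ remains irreducible, since $\LL$ is algebraically closed in $L^*$. For the same reason, a finite extension $\LL'/\LL$ gives field extensions $L_i'/L_i$ and $K_i'/K_i$ of the same degree, which is less than $p_i$.

\subsection{Toroidal models}\label{toroidal}
Let $\TT\subset\LL$ be a finitely generated field, transcendental over $\QQ$, over which the given data are defined. We use two kinds of projective toroidal models $\pi\colon(\cX,\partial\cX)\to(T,\partial T)$ of $F\to\Spec\TT$. In both, $T$ is smooth, the models dominate any prescribed ones, and $\partial\cX$ contains the preimage of $\Sigma$.
\begin{itemize}
\item[(a)] There is such a model over $\TT$ itself \cite[Theorem~1.1]{ADK13}.
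\item[(b)] After a finite extension of $\TT$, there is such a model with $\pi$ flat and with reduced fibres \cite{AK00}.
\end{itemize}
In both cases, $\omega^{\log}=\det\Omega_{\cX/T}(\log)$ is generated by forms $\dlog\xi$ on finitely many open sets covering $\cX$. In case (b) we have $\omega^{\log}=\OO(K_{\cX/T}+\partial^h)$, where $\partial^h$ is the horizontal part of $\partial\cX$.

We spread these models out to projective schemes over some $\ZZ[1/n]$. For almost all $i$, every valuation of $K_i$ in case (a), or of $K_i'$ in case (b), then has a centre on $\cX$.

\begin{lemma}\label{extension}
Let $P\subset\KK$ be a linear system that defines a morphism on $F$. There are a finite extension $\LL'/\LL$ and a linear system $H'\subset\LL$ with the following property.

Let $0\le\Gamma\le\Sigma$ and $\delta\in(0,1)$ be rational. Let $m$ be sufficiently divisible, and let $\sigma$ be a pluriform in $H^0(F,m(K_F+\Gamma+\delta P))$. Then for sufficiently divisible $n$, the power $\sigma^{n/m}$ is an $\LL'$-linear combination of pluriforms $\tau\in H^0(F_{\LL'},n(K_F+\Gamma+\delta P))$ that satisfy
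\[ A_{\tau^{1/n}\theta}(e)\ge A_\theta(e|_{L_i})-\delta e(P)-\delta e(H') \]
for almost all $i$, all valuations $e$ of $K_i'$, and all $\QQ$-forms $\theta$ on $L_i$.
\end{lemma}

\begin{proof}
Let $H'$ be a set of generators of $\TT$ containing $1$. Take a model of type (b) on which $P$ and $H'$ are free, and let $\LL'$ be a compositum of $\LL$ with the function field of $T$. Then $H'$ is big on $T$.

Let $\widetilde\cX\to\cX$ be a log resolution, with induced map $\widetilde\pi$ to $T$. Let $\widetilde\Gamma$ be the horizontal divisor whose generic fibre is the positive part of the crepant pullback of $\Gamma$. Adding $\delta$ times a general member of $|P|$ gives an lc pair. For an lc pair $(\widetilde\cX,\Delta)$ with $m(K_{\widetilde\cX}+\Delta)$ Cartier, the direct image of $m(K_{\widetilde\cX/T}+\Delta)$ is weakly positive \cite[Theorem~1.1]{Fuj17}. So
\[ \mathcal E=\widetilde\pi_*\OO\big(m(K_{\widetilde\cX/T}+\widetilde\Gamma+\delta P)\big) \]
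is weakly positive. Hence the reflexive hull of $\operatorname{Sym}^{n/m}\mathcal E\otimes\OO(n\delta H')$ is generically generated by global sections.

As $\pi$ is equidimensional, these sections give sections $\tau$ of $(\omega^{\log})^{\otimes n}(n\delta P+n\delta H')$ on all of $\cX$, and $\sigma^{n/m}$ lies in their span. Locally $\tau=u\,(gh)^{n\delta}(\dlog\xi)^n$, with $u$ regular, $g\in P$ and $h\in H'$. Use this expression at the centre of $e$ and apply Lemma~\ref{gauss}.
\end{proof}

The next lemma serves as our canonical bundle formula.

\begin{lemma}\label{cbf}
Let $B_F\le\Sigma$ be a $\QQ$-divisor supported on $\Sigma$, with $K_F+B_F\sim_\QQ0$. Assume that over $\overline\LL$ the sub-pair $(F,B_F)$ is crepant birational to a projective lc pair. Then there are $I\in\NN$, $I$-canonical forms $\rho_0,\dots,\rho_s$ on $F$ with divisor $-IB_F$, and a finite set $\Xi$ of transcendence bases of $\KK/\LL$, such that for almost all $i$:
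\begin{itemize}
\item[\emph{(1)}] for every valuation $e$ of $K_i$ there is $\xi\in\Xi$ with $e\big(\rho_j/(\dlog\xi)^I\big)\ge0$ for all $j$,
\item[\emph{(2)}] every prime divisor $w$ of $L_i$ extends to a valuation $e$ of $K_i$ such that, for some $j$, we have $A_{\rho_j^{1/I}\theta}(e)\le A_\theta(w)$ for all $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step~1}.
Let $\rho$ be a relative $\QQ$-form over $\TT$ with divisor $-B_F$. For a prime divisor $w$ of $\TT$ put
\[ \mu(w,\rho)=\min_{e|_\TT=w}\big(A_{\rho\theta}(e)-A_\theta(w)\big). \]
By the definition of the discriminant through lc thresholds, $\sum_w\mu(w,\rho)\,w$ is the moduli b-divisor of the lc-trivial fibration with generic fibre $(F,B_F)$.

The moduli b-divisor is b-semiample whenever the boundary is effective on the generic fibre \cite[Theorem~1.5]{BFMT25}. It depends only on the crepant birational class of that fibre, and its b-semiampleness can be checked after a finite extension of $\TT$. So it is b-semiample here. This means that there are $I$ and $\rho_0,\dots,\rho_s$ with
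\begin{equation}\label{free}
\min_j\mu(w,\rho_j^{1/I})=0\quad\text{for all }w.
\end{equation}
The same then holds over finite extensions of $\TT$.

\step2
On a model of either type, each $\rho_j$ is a regular section of $(\omega^{\log})^{\otimes I}$. To see this, let $e\subset\cX$ be a prime divisor, and let $\theta$ generate $K_T+\partial T$ near the generic point of its image. We need $A_{\rho_j^{1/I}\theta}(e)\ge0$ if $e\subset\partial\cX$, and $A_{\rho_j^{1/I}\theta}(e)\ge1$ otherwise. For horizontal $e$ this follows from $B_F\le\Sigma$. For vertical $e$, the number $A_\theta(e|_\TT)$ satisfies these bounds, and we apply \eqref{free}. A model of type (a) now gives (1).

\step3
Take a model of type (b). Let $\cX^\circ$ be the open set where $\pi$ is smooth and some $\rho_j$ generates $(\omega^{\log})^{\otimes I}$. We claim that $\cX^\circ\to T$ is surjective. Given a closed point of $T$, take a prime divisor $w$ centred there. Choose $j$ and $e$ attaining the minimum in \eqref{free}. By Lemma~\ref{gauss}, $\rho_j$ is a generator at the centre of $e$. The fibre is reduced, so its smooth points are dense, and the claim follows. Surjectivity persists after spreading out.

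Now let $w$ be a prime divisor of $L_i$. Extend it to $L_i'$, with valuation ring $\OO_w'$. Then $\cX^\circ\times_T\Spec\OO_w'$ is smooth over $\OO_w'$ and has nonempty special fibre. A component of that fibre defines an extension $e$ of $w$ to $K_i'$. For a local generator $\rho'$ of $\omega_{\cX/T}$ we have $A_{\rho'\theta}(e)=A_\theta(w)$, and $\rho'^I/\rho_j$ is regular for some $j$. Restricting $e$ to $K_i$ gives (2).
\end{proof}

\section{\bf Proof of main results}

We cannot contract unwanted divisors on the base of a fibration, so we delete them instead. This leads to the following class of open varieties. We assume that $0\in\Phi$.

\begin{definition}
A \emph{$(d,t,\Phi)$-triple} $(U,\omega,v)$ consists of a normal $k$-variety $U$ of dimension $d$, a $\QQ$-form $\omega$ on its function field, and a prime divisor $v\subset U$, such that
\begin{itemize}
\item $h^0(U,D)<\infty$ for every divisor $D$ on $U$,
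\item $A_\omega(e)\ge0$ for every valuation $e$ trivial on $k$,
\item $A_\omega(v)\le1-t$, and $1-A_\omega(e)\in\Phi$ for every other prime divisor $e\subset U$.
\end{itemize}
\end{definition}

\begin{theorem}\label{triples}
For every sequence of $(d,t,\Phi)$-triples $(U_i,\omega_i,v_i)$ with $p_i\to\infty$, the sequence $\sdeg(v_i)$ is bounded.
\end{theorem}

\begin{proof}
We use induction on $d$. There are no triples with $d=0$.

\step1
Put $B=-\Div_U\omega$, which is effective and nonzero. Apply Propositions~\ref{polar}, \ref{fib} and~\ref{limit}, and keep their notation. By \eqref{compare} and Proposition~\ref{polar}(2), an element $g\in K^*$ lies in $\KK$ if and only if $(g)_\infty\preceq CM$ on $U$ for some constant $C$. In particular, $G_U\preceq CM$ for every linear system $G\subset\KK$.

\step2
In this step we bound the support of $\omega$ on the fibre. Let $F$ be a smooth projective model of $\KK/\LL$. Call a prime divisor of $F_i$ \emph{bad} unless it is a divisor of $U$ with $A_\omega=1$. For each $i$ there are finitely many bad divisors.

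Let $G\subset\KK$ be the product of $H$ with a very ample linear system on $F$. Take a normal projective $k$-model $W'$ on which $G$ is free, and on which the bad divisors and all divisors of $U$ appear. Let $\Delta$ be the sum of the bad divisors on $W'$. The map defined by $G$ is generically finite on $W'$ and on each component of $\Delta$. By Lemma~\ref{gg}, there are
\[ \eta_0\in H^0(K_{W'}+(d+1)G),\qquad\eta_1\in H^0(K_{W'}+\Delta+(d+1)G) \]
that generate these sheaves at the generic points of $\Delta$. So $\eta_0/\eta_1$ vanishes along every bad divisor.

Let $t'>0$ be the minimum of $t$ and the positive elements of $\Phi$. On $U$ we have $\Delta\le B/t'$, so
\[ (\eta_0/\eta_1)_\infty\preceq K_U+B/t'+(d+1)G_U\preceq CM . \]
Hence $\eta_0/\eta_1\in\KK$. Pass to a log resolution of its divisor on $F$, and include the exceptional divisors in the boundary. We obtain a log smooth pair $(F,\Sigma)$ such that $\Sigma_i$ contains every bad divisor of $F_i$, for almost all $i$.

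Write $\Sigma=\sum_j\Sigma^j$ and $D_i=\sum_jA_{\omega_i}(\Sigma^j_i)\Sigma^j\ge0$, which we view on both $F$ and $F_i$. For every prime divisor $e$ over $F_i$,
\begin{equation}\label{horizontal}
A_{\omega_i}(e)=a(e,F_i,\Sigma_i)+e(D_i).
\end{equation}
Numerical relations among $K_F$ and the $\Sigma^j$ are detected by finitely many intersection numbers, by the Hodge index theorem. So $K_F+\Sigma\equiv D_i$ on $F$. In particular the $D_i$ have bounded coefficients, and they converge to a real divisor $D\ge0$.

\step3
Suppose that $v$ is trivial on $L$. Since $A_\omega(v)<1$, equation \eqref{horizontal} forces the integer $a(v,F_i,\Sigma_i)$ to be $0$. Cover $F$ by finitely many open sets on which $K_F+\Sigma$ is generated by a form $\dlog\xi$. For one of these $\xi$ we have $\ell(v,\xi)=0$. Lemma~\ref{gauss} gives $\sdeg(v)\le[\KK:\LL(\xi)]$, and we are done.

From now on $v$ is nontrivial on $L$. So every divisor of $U$ that is trivial on $L$ has coefficient in $\Phi$.

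\step4
In this step we define a boundary on a higher model of $F$. Call a divisor over $F$ \emph{toroidal} if it is an lc place of $(F,\Sigma)$. These divisors are the primitive lattice points of the cone complex of $\Sigma$. By \S\ref{special}, this is also the cone complex of $\Sigma_i$ for almost all $i$.

Call a toroidal divisor $e$ \emph{retained} if $e(D)=0$, or if $e$ is a divisor of $U_i$ for almost all $i$. A retained divisor satisfies $e(D)\le1$. So its coordinates along the components of $D$ take only finitely many values. Apply Dickson's lemma to the remaining coordinates. We get a finite set $\mathcal V$ of retained divisors with the following property: every retained $e$ lies in a cone with some $e_0\in\mathcal V$, such that $e\ge e_0$ coordinatewise and $e(D)=e_0(D)$. As these valuations are monomial,
\begin{equation}\label{dickson}
e(Z)\ge e_0(Z)\quad\text{for every effective divisor }Z.
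\end{equation}
This holds on $F$ and on $F_i$, and after extending their ground fields.

Let $(F',\Sigma')\to(F,\Sigma)$ be a smooth projective toroidal modification on which $\mathcal V$ appears. Let $E$ be the sum of the components of $\Sigma'$ that are not retained. Put
\[ \Gamma=E+\sum_{e\subset\Sigma'\text{ retained}}(1-e(D))\,e,
\qquad\text{so that}\qquad K_{F'}+\Gamma\equiv\sum_{e\subset E}e(D)\,e . \]
The last divisor has support exactly $E$.

\step5
In this step we show that the positive part $P_\sigma(K_{F'}+\Gamma)$ of the Nakayama--Zariski decomposition \cite[Chapter~III]{Nak04} is numerically trivial.

Choose a very ample linear system $P$ on $F$ that contains $Q$ and a function $g$ with $\Div g+P\ge\Sigma$. Apply Lemma~\ref{extension} to $(F',\Sigma')$ and $P$ to get $\LL'$ and $H'$. By Step~1, there are a constant $C$ and $\QQ$-functions $\beta$ on $U$ with
\[ \Div_U\beta+CM\ge2P_U+H_U+H'_U . \]

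Fix a rational $\delta\in(0,1)$ and a $\QQ$-divisor $\Gamma'$ with $\Gamma\le\Gamma'\le\Sigma'$ and $\Gamma'-\Gamma\le\frac\delta2\Sigma'$. By Lemma~\ref{wide} and Proposition~\ref{fib}(2), for almost all $i$ there is a $\QQ$-form $\theta$ on $L$ with $\Div\theta+\delta H\ge0$ on $Y(U)$. Let $\tau\in H^0(F'_{\LL'},n(K_{F'}+\Gamma'+\delta P))$ be as in Lemma~\ref{extension}, and put $\zeta=\tau^{1/n}g^\delta\theta$. We claim that
\begin{equation}\label{key}
A_\zeta(e)+\delta\big(2e(P)+e(H)+e(H')\big)\ge A_\omega(e)
\end{equation}
for almost all $i$ and every extension $e$ to $K_i'$ of a prime divisor of $U$. Note that $A_\omega(e)\le1$.

If $e$ is nontrivial on $L$, then $A_\theta(e|_L)\ge1-\delta e(H)$. By Lemma~\ref{extension}, the left side of \eqref{key} is at least $1$.

Suppose that $e$ is trivial on $L$. The divisor $Z=\frac1n\Div\tau+\Sigma+\delta P$ on $F_i\otimes L_i'$ is effective, and the left side of \eqref{key} is at least
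\[ a(e,F_i,\Sigma_i)+e(Z)+\delta e(\Sigma). \]
This is at least $1$, unless $e$ is toroidal and $e(\Sigma)<1/\delta$. There are finitely many such $e$. So for almost all $i$, those that lie on $U_i$ are retained and satisfy $e(D_i)\le e(D)+\delta/2$. For such $e$, \eqref{dickson} and the choice of $\Gamma'$ give
\[ e(Z)\ge e_0(Z)\ge e_0(D)-\delta/2=e(D)-\delta/2 . \]
As $e(\Sigma)\ge1$, we get $e(Z)+\delta e(\Sigma)\ge e(D_i)=A_\omega(e)$. This proves \eqref{key}.

By \eqref{key}, the $\QQ$-function $\psi=\beta^\delta\zeta/\omega$ has poles bounded by $C\delta M$ over $U$. Take $b$ sufficiently divisible. The $j$-th coefficient of the minimal polynomial of $\psi^b$ over $K_i$ lies in
\[ H^0(U,jbC\delta M)\subset H^0(W,jbC\delta Q). \]
Hence $e(\psi)\ge-C\delta e(Q)\ge-C\delta e(P)$ for every valuation $e$ trivial on $k$. On $F_i'\otimes L_i'$ this says that
\[ \tfrac1n\Div\tau+\Theta\ge0,\qquad\text{where }\ \Theta=C\delta P+\Div(g^\delta\beta^\delta\theta/\omega). \]
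The divisor $\Theta$ does not depend on $\tau$, and $K_{F_i'}+\Theta\sim_\QQ C\delta P$.

Let $m$ be sufficiently divisible, and let $\sigma_1,\sigma_2$ be general sections of the big divisor $m(K_{F'}+\Gamma'+\delta P)$. Their powers are linear combinations of finitely many forms $\tau$ as above. So $\frac1m\Div\sigma_j+\Theta\ge0$, and $(\sigma_1/\sigma_2)_\infty\preceq mC\delta P$ on $F_i'$, for almost all $i$. On $F'$, the divisor $(\sigma_1/\sigma_2)_\infty$ is a member of the movable part of the linear system. Let $\gamma$ be the $(r-1)$-st power of a fixed ample class on $F'$. Comparing degrees and letting $m\to\infty$, we get
\[ P_\sigma(K_{F'}+\Gamma)\cdot\gamma\le P_\sigma(K_{F'}+\Gamma'+\delta P)\cdot\gamma\le C\delta\,P\cdot\gamma . \]
The constant $C$ does not depend on $\delta$. Hence $P_\sigma(K_{F'}+\Gamma)\equiv0$.

\step6
In this step we show that $D_i=D$ for almost all $i$. We work over $\overline\LL$. By Step~5, every effective divisor supported on $E$ equals its own negative part, and the components of $E$ are numerically independent \cite[Chapter~III, \S1]{Nak04}.

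Define $\Gamma_i$ like $\Gamma$, with $D_i$ in place of $D$. For almost all $i$ it is a $\QQ$-boundary, and $K_{F'}+\Gamma_i\equiv\sum_{e\subset E}e(D_i)e$ with all coefficients positive. A projective $\QQ$-factorial dlt pair of numerical dimension zero has a minimal model on which the log canonical divisor is torsion \cite{Gon11}. The map to this model contracts exactly the negative part, that is, $E$. So there is a projective lc pair with torsion log canonical divisor whose coefficients are the numbers $1-e(D_i)$, for $e\subset\Sigma'$ retained. By the negativity lemma, this pair is crepant birational to $(F,\Sigma-D_i)$.

Suppose that $D_i\ne D$ for almost all $i$. Choose a subsequence of such indices along which $D_i\to D$ in the usual sense, and along which each of the coefficients above either lies in $\Phi$ or tends to $1$. These coefficients then lie in a DCC set. For projective numerically trivial lc pairs of fixed dimension, coefficients in a DCC set lie in a finite set \cite[Theorem~1.5]{HMX14}. So only finitely many $\Gamma_i$ occur. But $\Gamma_i$ determines $D_i$, by the independence of the components of $E$. This is a contradiction.

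Thus $B_F=\Sigma-D$ satisfies the hypotheses of Lemma~\ref{cbf}, and $\Div\omega_i=-B_F$ on $F_i$ for almost all $i$.

\step7
In this step we descend to the base. Take $I$, $\rho_j$ and $\Xi$ from Lemma~\ref{cbf}. Since $\omega$ and $\rho_j^{1/I}$ have the same divisor on $F_i$, the quotient $\theta_j=\omega/\rho_j^{1/I}$ is a $\QQ$-form on $L$. Put
\[ \alpha(w)=\max_jA_{\theta_j}(w). \]
By Lemma~\ref{cbf}(2), $\alpha(w)\ge0$ for every valuation $w$ of $L$ trivial on $k$.

Let $e\subset U$ be a prime divisor with $e|_L=\nu w$, where $w\subset Y(U)$ is prime and $\nu\in\NN$. Choose $j$ attaining $\alpha(w)$, and $\xi$ as in Lemma~\ref{cbf}(1). Then
\begin{equation}\label{three}
A_\omega(e)=\nu\alpha(w)+\ell(e,\xi)+\tfrac1Ie\big(\rho_j/(\dlog\xi)^I\big),
\end{equation}
and all three terms are nonnegative. Let $w_0$ be the divisor under $v$. For $e=v$ we get $\alpha(w_0)\le1-t$ and $\ell(v,\xi)=0$. By Lemma~\ref{gauss},
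\[ \sdeg(v)\le\max_{\xi\in\Xi}[\KK:\LL(\xi)]\cdot\sdeg(w_0). \]
It remains to bound $\sdeg(w_0)$. For the other prime divisors $w\subset Y(U)$, equation \eqref{three} shows that $1-\alpha(w)$ lies in the DCC set
\[ \Phi^+=\Big\{1-\frac{1-b-n/I}{\nu}\ \Big|\ b\in\Phi,\ n\in\ZZ^{\ge0},\ \nu\in\NN\Big\}\cap[0,1]. \]

Adjoin variables $\lambda_0,\dots,\lambda_s$, and put
\[ k^+=k(\lambda),\qquad U^+=Y(U)\otimes_kk^+,\qquad
\omega^+=\Big(\sum_l\lambda_l\rho_l/\rho_0\Big)^{-1/I}\theta_0\,d\lambda . \]
Let $w_0^+$ be the base change of $w_0$. We check that $(U^+,\omega^+,w_0^+)$ is a $(d-r,t,\Phi^+)$-triple over $k^+$.

Sections on $Y(U)$ pull back to sections on $U$, and every divisor on $U^+$ is linearly equivalent to one from $Y(U)$. So all spaces of sections are finite-dimensional.

A prime divisor of $U^+$ that comes from $w\subset Y(U)$ has $A_{\omega^+}=\alpha(w)$. Any other prime divisor of $U^+$ has coefficient $0$ or $1/I$, and both numbers lie in $\Phi^+$.

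Finally, let $e$ be a prime divisor of $L(\lambda)$ trivial on $k^+$. Choose $j$ with $e(\rho_j/\rho_0)$ minimal, so that $A_{\theta_j}(e|_L)=\alpha(e|_L)$. Put $\xi_j=\sum_l\lambda_l\rho_l/\rho_j$, and $\xi_l=\lambda_l$ for $l\ne j$. Then $e(\xi_j)\ge0$. Up to a factor in $k^+$, we have $\omega^+=\xi_j^{1-1/I}(\dlog\xi)\theta_j$. Lemma~\ref{gauss} gives $A_{\omega^+}(e)\ge\alpha(e|_L)\ge0$.

Since $r\ge1$, the induction hypothesis shows that $\sdeg(w_0)=\sdeg(w_0^+)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pass to the generic fibre. We may then assume that $Z=\Spec k$ for an arbitrary field $k$ of characteristic $p$, and that $X$ is geometrically integral. Choose a $\QQ$-form $\omega$ relative to $k$ with divisor $-B$. Choose also a normal projective model $X'\to X$ on which $S$ is a divisor.

These data and the field of constants of $S$ descend to a finitely generated subfield $k_1\subset k$. We claim that the descended pair $(X_1,B_1)$ is lc. Otherwise $\omega$ has a pole of order $b>1$ along a prime divisor $E_1$ on a normal model $X_2\to X_1$. The variety $X_2\otimes_{k_1}k$ is Gorenstein at the generic points of $E_1\otimes_{k_1}k$. There the canonical sheaf of its normalisation is contained in the pullback of its dualising sheaf. So $\omega$ has a pole of order at least $b$ along a divisor over $X$, which is impossible.

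Thus we may assume that $k$ is finitely generated. We may also assume that it is infinite, because adjoining a variable preserves the lc property by Lemma~\ref{gauss}.

Let $U$ be obtained from $X'$ by deleting the exceptional divisors other than $S$. Sections on $U$ push forward to sections on $X$, so $(U,\omega,S)$ is a $(d,t,\Phi)$-triple. If the theorem were false, we would get a sequence of such triples with $p_i\to\infty$ and $\sdeg(S_i)\to\infty$. This contradicts Theorem~\ref{triples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{residue}]
There is a prime divisor $S$ over $X$ with centre $x$ and $a(S,X,B)\le(1+t)/2<1$. Its function field contains $k(x)$. Apply Theorem~\ref{main} with $Z=\Spec k$.
\end{proof}

\section{\bf Examples with unbounded Stein degree}

We use quotients by foliations \cite{Eke87}. Let $V$ be a smooth variety over $\overline{\FF}_p$. Let $\mathcal F\subset T_V$ be a subbundle closed under brackets and $p$-th powers. Then the functions killed by $\mathcal F$ define a smooth variety $V/\mathcal F$. The quotient map $\pi$ is finite and flat of degree $p^{\operatorname{rk}\mathcal F}$, and
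\begin{equation}\label{foliation}
\pi^*K_{V/\mathcal F}\sim K_V-(p-1)c_1(\mathcal F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counter}]
\emph{Step~1}.
Let $R=\overline{\FF}_p[s]/(s^m)$, with $m\ge2$. For $x=(x_0,\dots,x_d)$ define
\[ D(x)=\left(s\begin{pmatrix}0&x_0&0\\x_1&0&x_0\\0&-x_1&0\end{pmatrix},\ x_2,\dots,x_d\right)\quad\text{if $p$ is odd}, \]
\[ D(x)=\left(s\begin{pmatrix}x_0x_1&x_0^2\\x_1^2&x_0x_1\end{pmatrix},\ x_2^2\right)\quad\text{if }p=2 . \]
This is an element of the Lie algebra of the smooth connected $\overline{\FF}_p$-group $G=\mathrm{GL}_n(R)\times\mathbb G_a^{d-1}$, where $n=3$ or $n=2$ respectively. The map $D$ is homogeneous of degree $j=d/(p-1)$, and $D(x)\ne0$ for $x\ne0$. The first matrix has cube zero and the second has square zero. So $D(x)^{[p]}=0$ in both cases.

Let $\mathfrak g$ be the restricted Lie algebra generated by all the $D(x)$. The bracket of $D(1,0,\dots,0)$ and $D(0,1,0,\dots,0)$ is $s^2h$. Here $h=\operatorname{diag}(1,-2,1)$ if $p$ is odd, and $h$ is the identity if $p=2$. As $h^p=h$, the algebra $\mathfrak g$ contains $s^{2p^l}h$ for all $l\ge0$. Hence $\dim\mathfrak g\to\infty$ as $m\to\infty$.

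On the other hand, the $D(x)$ with $x_0=0$ span an abelian restricted subalgebra $\mathfrak a$ of dimension $d$.

\step2
Let $\mathfrak g$ act on $G$ by left-invariant vector fields. Then $D$ defines a subbundle
\[ \mathcal F=\OO(-j)\subset\mathfrak g\otimes\OO\subset T_{G\times\PP^d}. \]
On a standard affine chart of $\PP^d$ it is generated by $D(x)$. This vector field kills the coordinates $x$, so its $p$-th power is $D(x)^{[p]}=0$. Hence $\mathcal F$ is a foliation. Put
\[ X=(G\times\PP^d)/\mathcal F,\qquad Z=G/\mathfrak g . \]
There is a finite morphism $X\to Z\times\PP^d$. Let $S\subset X$ be the preimage of the hyperplane $x_0=0$. It is ample over $Z$. Its pullback to $G\times\PP^d$ is $G\times\PP^{d-1}$, so $S$ is smooth and equals $(G\times\PP^{d-1})/\mathcal F$.

By \eqref{foliation}, the pullback of $K_X+S$ is
\[ \OO\big(-(d+1)+(p-1)j+1\big)=\OO . \]
Taking norms, we get $p(K_X+S)\sim0$.

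\step3
The direct image of $\OO_X$ on $Z$ consists of the functions on $G$ killed by every $D(x)$, so it equals $\OO_Z$. Thus $(X,S)\to Z$ is a log Calabi-Yau fibration of relative dimension $d$. In the same way, the direct image of $\OO_S$ consists of the functions killed by $\mathfrak a$. Therefore
\[ \sdeg(S/Z)=p^{\dim\mathfrak g-d}, \]
which tends to infinity with $m$.
\end{proof}

\begin{remark}
In these examples $K(X)K(G)$ has degree $p$ over $K(X)$, while $K(G)$ has degree $p^{\dim\mathfrak g}$ over $K(Z)$. So the generic fibre is geometrically non-reduced. The examples show that condition (1) and the assumption $p>p_0$ cannot both be removed from Theorem~\ref{main}. We do not know whether either one can be removed alone. Since $\dim Z$ grows with $m$, the examples also leave open the version of Birkar's question in which $\dim X$ is fixed.
\end{remark}

\end{document}
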